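\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\title[Completeness and weak completeness]{A growth lemma and the completeness of\\
spacelike hypersurfaces with compact singular set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Prop}{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{growth}{Growth Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\begin{document}

\begin{abstract}
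Umehara and Yamada characterized complete CMC-1 faces in de Sitter $3$-space by three conditions: weak completeness, compactness of the singular set, and ends conformal to punctured disks. We prove that the first two conditions suffice, whatever the topology of the surface. More generally, consider an $n$-dimensional spacelike hypersurface of bounded mean curvature in Minkowski, de Sitter or anti-de Sitter space, with compact singular set and tilt function $w$. We show that completeness of $w^\beta ds$ implies completeness of $ds$ for $\beta<n/(n-1)$. This range is optimal, and we determine exactly which non-decreasing functions of $w$ can replace $w^\beta$.
\end{abstract}
\maketitle

\section*{Introduction}

The completeness lemma of MacLane and Osserman \cite[Lemma 9.6]{O} deduces meromorphicity at a puncture from the divergence of lengths. It applies only after an end is known to be a punctured disk. We begin with a substitute which needs neither a complex structure nor any knowledge of the ends.

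\begin{growth}
Let $r$ be the distance from a point $p$ of a Riemannian $n$-manifold, $n\ge2$. Let $0<R<\infty$, and suppose that $\{r\le R'\}$ is compact for every $R'<R$. Suppose that a smooth function $u$ and a smooth vector field $X$ on $\{r<R\}$ satisfy, for a constant $\Lambda>0$,
\begin{align}
 \Ric(v,v)&\ge du(v)^2-\Lambda\bigl(1+|du(v)|\bigr)
   \qquad\text{for all unit vectors }v,\label{eq:ric}\\
 \Delta u&\ge \frac{|\nabla u|^2}{n-1}+\Div X-\Lambda\bigl(1+|\nabla u|\bigr),
   \qquad |X|\le\Lambda.\label{eq:lap}
\end{align}
Then $(R-r)^{(n-1)/n}e^u$ is bounded on $\{r<R\}$.
\end{growth}

Our motivation comes from de Sitter $3$-space $S^3_1\subset\R^4_1$. Identify $\R^4_1$ with the Hermitian $2\times2$ matrices, so that $\ip xx=-\det x$ and $x_0=\frac12\trace x$, and put $e_3=\operatorname{diag}(1,-1)$. A \emph{CMC-$1$ face} on a Riemann surface $\Sigma$ is a map $f=Fe_3F^*\colon\Sigma\to S^3_1$, where $F\colon\widetilde\Sigma\to\SL(2,\C)$ is a holomorphic immersion of the universal cover with
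\[
 F^{-1}dF=\begin{pmatrix}g&-g^2\\1&-g\end{pmatrix}\omega,
 \qquad |g|\not\equiv1
\]
(see \cite{F,FRUYY}). Here $g$ is a meromorphic function and $\omega$ is a holomorphic $1$-form. Using the Hilbert--Schmidt norm, we have three line elements
\[
 ds=\bigl|1-|g|^2\bigr|\,|\omega|,\qquad
 d\hat s=|F^{-1}dF|=(1+|g|^2)|\omega|,\qquad
 ds_\#=|dF\,F^{-1}|.
\]
The first is induced by $f$. The last gives a Riemannian metric on $\Sigma$, and \emph{weak completeness} of $f$ means completeness of this metric.

\begin{Def}[cf.\ \cite{F,UY}]
Let $f$ be a smooth map of a connected manifold $M$ into a semi-Riemannian manifold, with first fundamental form $ds^2$. Its \emph{singular set} $\Sing$ consists of the points where $ds^2$ is not positive definite. The map is \emph{complete} if $ds^2$ agrees outside a compact set with a complete Riemannian metric of $M$.
\end{Def}

The main theorem of Umehara and Yamada \cite{UY} states that a weakly complete CMC-$1$ face with compact singular set is complete, provided that its ends are conformally punctured disks. That paper has a corrigendum \cite{UYc}. Okuyama and Yamanoi \cite{OY} later proved the logarithmically weighted completeness lemma asked for in \cite{UY}, which also settles a question of \cite{UYc}. Their theorem again concerns a punctured disk. (We know \cite{UYc} only through \cite{OY}. The theorems of these three papers are not used below.) Our first result removes the condition on the ends.

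\begin{ThmA}
A CMC-$1$ face in $S^3_1$ is complete if and only if it is weakly complete and has compact singular set.
\end{ThmA}

Necessity is due to \cite[Section 1]{FRUYY}. For sufficiency we do not even assume finite topology. Hence, by \cite[Theorem II]{FRUYY}, every weakly complete CMC-$1$ face with compact singular set is defined on a finitely punctured compact Riemann surface and satisfies the Osserman-type inequality. In contrast, every open Riemann surface carries a weakly complete CMC-$1$ face \cite[Corollary 5.3]{ACH}. For flat fronts in $\R^3$, the analogue of Theorem A is due to Murata and Umehara \cite{MU}.

The phenomenon does not depend on holomorphic data. Let $N$ be one of $\R^{n+1}_1$, $S^{n+1}_1\subset\R^{n+2}_1$ and $H^{n+1}_1\subset\R^{n+2}_2$, of curvature $c=0,1,-1$ respectively, where $n\ge2$. The timelike coordinates are $x_0$ and, if $c=-1$, also $x_{-1}$. We fix the timelike vector field
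\[
 \xi=e_0\ \ (c=0),\qquad \xi=e_0+x_0x\ \ (c=1),\qquad
 \xi=x_{-1}e_0-x_0e_{-1}\ \ (c=-1)
\]
on $N$; in each case $\ip\xi\xi\le-1$. A smooth map $f\colon M^n\to N$ has, on $M\setminus\Sing$, a unit normal $\nu$ with
\[
 w:=-\ip\xi\nu\ge1 .
\]
We call $w$ the \emph{tilt function}.

\begin{Def}
Let $\Phi\colon[1,\infty)\to(0,\infty)$ be continuous and non-decreasing. We say that $f$ is \emph{$\Phi$-complete} if $\int_\gamma\Phi(w)\,ds=\infty$ for every divergent path $\gamma$ of $M$ which avoids $\Sing$.
\end{Def}

The faster $\Phi$ grows, the weaker this condition is. Weakly complete CMC-$1$ faces, weakly complete maxfaces and proper maps all satisfy it with $\Phi(w)=w$ (Remarks \ref{rem:faces} and \ref{rem:proper}).

\begin{ThmB}
Let $f\colon M^n\to N$ be a smooth map whose mean curvature is bounded on the regular points outside some compact set. Suppose that
\begin{equation}\label{eq:test}
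 \int_0^1\Phi\bigl(t^{-(n-1)/n}\bigr)\,dt<\infty .
\end{equation}
Then $f$ is complete if and only if it is $\Phi$-complete and has compact singular set.

If \eqref{eq:test} fails, then there is a spacelike maximal hypersurface in $\R^{n+1}_1$, without singular points, which is $\Phi$-complete and not complete.
\end{ThmB}

For $\Phi(w)=w^\beta$, condition \eqref{eq:test} reads $\beta<n/(n-1)$. The closest earlier results in higher dimensions that we know are those of Cheng and Yau \cite{CY} in Minkowski space and of Trebeschi \cite{T} in anti-de Sitter space. They prove completeness for \emph{entire} hypersurfaces of constant mean curvature.

Theorem A follows from Theorem B, but it also has a short function-theoretic proof, which we give in Section \ref{sec:A}. The flat fronts and improper affine maps considered in \cite{UY} are treated there too. In Section \ref{sec:B} we deduce Theorem B from the growth lemma, which is proved in Section \ref{sec:growth}.

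\section{Proof of Theorem A}\label{sec:A}

Paths are piecewise $C^1$, and a path is \emph{divergent} if it eventually leaves each compact set. We use three elementary facts.
\begin{enumerate}
\item[(a)] A map is complete if and only if $\Sing$ is compact and all divergent paths avoiding $\Sing$ have infinite length.
\item[(b)] For each compact $K\supset\Sing$ there are a compact $K'\supset K$ and $\epsilon>0$ such that every path from $M\setminus K'$ to $K$ contains an arc in $M\setminus K$ of length at least $\epsilon$. Indeed, take a compact neighborhood $K_1$ of $K$ and a compact neighborhood $K'$ of $K_1$. The path must cross the compact set $K'\setminus\operatorname{int}K_1$, on which $ds^2$ is positive definite.
\item[(c)] For a point $p$ of a Riemannian manifold, let $R(p)\le\infty$ be the radius of the largest open ball about the origin on which $\exp_p$ is defined. By the Hopf--Rinow argument, closed metric balls about $p$ of radius less than $R(p)$ are compact. If $R(p)<\infty$, then some geodesic from $p$ of length $R(p)$ is divergent.
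\end{enumerate}

The next assertion does not require $\Sing$ to be compact. The flat metric $|\omega|^2$ was used in \cite{UY0,FRUYY} to classify complete surfaces without singular points. The device of a largest flat disk is Osserman's \cite{O}; see \cite{ER} for related curvature estimates for maximal surfaces.

\begin{Prop}\label{prop:dist}
Let $f\colon\Sigma\to S^3_1$ be a weakly complete CMC-$1$ face. For a regular point $p$, let $\ell(p)\le\infty$ be the infimum of the $ds$-lengths of paths from $p$ to $\Sing$. Then every divergent path starting at $p$ has $ds$-length at least $\ell(p)$.
\end{Prop}

\begin{proof}
Fix $\tilde p\in\widetilde\Sigma$ over $p$. We may multiply $F$ on the right by an element of $\SU(1,1)$. We may also multiply it on the right by $\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right)$, which replaces $(f,g)$ by $(-f,1/g)$. Neither operation changes $ds$ or $ds_\#$, so we can arrange that
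\begin{equation}\label{eq:normal}
 g(\tilde p)=0 .
\end{equation}
The metric $d\hat s^2$ is complete on $\widetilde\Sigma$, as observed by Yu \cite{Yu}. Indeed, $F$ and $F^{-1}$ are bounded along a path of finite $d\hat s$-length, so such a path has finite $ds_\#$-length.

Let $U$ be the component of $\{|g|<1\}$ containing $\tilde p$. On $U$ the form $\omega$ has no zeros, and $|\omega|^2$ is a flat metric. Let $R=R(\tilde p)$ be as in (c) for $(U,|\omega|^2)$. The exponential map is a holomorphic map
\[
 \phi\colon\{|z|<R\}\to U,\qquad \phi(0)=\tilde p,\quad \phi^*\omega=dz .
\]
If $R<\infty$, the image of some radius is divergent in $U$. Its $d\hat s$-length is at most $2R$, so it converges in $\widetilde\Sigma$, necessarily to a point with $|g|=1$. Since $ds\le|\omega|$ on $U$, we get $\ell(p)\le R$. This is trivially true if $R=\infty$.

By \eqref{eq:normal} and the Schwarz lemma (Liouville's theorem if $R=\infty$), we have $|g\circ\phi|\le|z|/R$. Therefore
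\[
 \phi^*ds\ge\bigl(1-|z|^2/R^2\bigr)|dz| .
\]
Let $\gamma$ be a path in $\Sigma$ from $p$ of length $L<2R/3$, and choose $R_1<R$ with $\int_0^{R_1}(1-t^2/R^2)\,dt>L$. The lift of $\gamma$ to the $z$-disk starting at $0$ cannot reach $|z|=R_1$. So all of $\gamma$ lifts to $\{|z|\le R_1\}$, and $\gamma$ is not divergent. Thus divergent paths from any regular point $p$ have length at least $2\ell(p)/3$.

Finally, let $\gamma\colon[0,1)\to\Sigma$ be a divergent path from $p$ of finite length $L(\gamma)$. If it meets $\Sing$, then $L(\gamma)\ge\ell(p)$. Otherwise
\[
 \ell(p)\le L(\gamma|_{[0,t]})+\ell(\gamma(t))
 \le L(\gamma|_{[0,t]})+\tfrac32L(\gamma|_{[t,1)}),
\]
and the right-hand side tends to $L(\gamma)$ as $t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $f$ be weakly complete with $\Sing$ compact. By (b), $\ell\ge\epsilon$ outside a compact set $K'$. A divergent path of finite length would have a tail starting outside $K'$ and shorter than $\epsilon$. This contradicts Proposition \ref{prop:dist}, so $f$ is complete by (a).
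\end{proof}

\begin{Rem}[Flat fronts and improper affine maps]
The condition on the ends is superfluous for these two classes as well:

\smallskip
{\it A flat front in $H^3$, or an improper affine map in $\R^3$, is complete if and only if it is weakly complete and has compact singular set.}
\smallskip

In both cases (see \cite{KRUY,Mz}) there are locally defined holomorphic $1$-forms $\omega,\theta$ without common zeros, with $|\omega|$ and $|\theta|$ single-valued, such that
\[
 \Sing=\{|\omega|=|\theta|\},\qquad
 \bigl||\omega|-|\theta|\bigr|\le ds\le|\omega|+|\theta| .
\]
Weak completeness means completeness of $d\tau^2=|\omega|^2+|\theta|^2$, so necessity is clear.

Conversely, $\max(|\omega|,|\theta|)^2$ is a flat metric off $\Sing$, comparable to $d\tau^2$. Patching it with $d\tau^2$ near $\Sing$ gives a complete conformal metric whose curvature has compact support. By Huber's theorem \cite{H}, the surface is conformally a compact surface with finitely many punctures. On a small closed punctured disk we have, say, $|\theta|<|\omega|$. The bounded subharmonic function $|\theta/\omega|$ is then at most its maximum on the boundary circle, which is less than $1$. Hence $ds\ge\epsilon\,d\tau$ there for some $\epsilon>0$, and the map is complete.

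For flat fronts this corrects the statement, made without proof after the Proposition in the arXiv version of \cite{UY}, that the condition on the ends is needed.
\end{Rem}

\section{Applications of the growth lemma}\label{sec:B}

From now on we write
\[
 m:=n-1,\qquad \alpha:=m/n .
\]
The computation of $\Delta w$ below is classical (cf.\ \cite[Proposition 2.1]{B}). We keep the derivative of the mean curvature inside a divergence, so that it need not be bounded.

\begin{Prop}\label{prop:tilt}
Let $f\colon M^n\to N$ be a spacelike immersion, and let $r$ and $R$ be as in the growth lemma for the metric $ds^2$. If the mean curvature is bounded on $\{r<R\}$, then $w\le C(R-r)^{-\alpha}$ there for some constant $C$.
\end{Prop}

\begin{proof}
We verify \eqref{eq:ric} and \eqref{eq:lap} for $u=\log w$. Put $A=-d\nu$ and $h=\trace A$. Below, $C$ depends only on $n$ and $\sup|h|$.

Write $\xi=Y+w\nu$ with $Y$ tangent. Set $\psi=x_0\circ f$ if $c=1$, and $\psi=0$ otherwise. From $w^2=|Y|^2-\ip\xi\xi$ we get $|Y|\le w$ and $|\psi|\le w$. If $c\ge0$, the covariant derivative of $\xi$ is $\psi\operatorname{id}$. If $c=-1$, then $\xi=Px$, where $P$ is a skew-adjoint linear map with negative definite image. Differentiating $w$ and $Y$, we find that
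\begin{equation}\label{eq:dw}
 \nabla w=AY+W,\qquad
 \text{the symmetric part of }\nabla Y\text{ is }wA+\psi\operatorname{id}.
\end{equation}
Here $W=0$ if $c\ge0$, and $W$ is the tangential part of $P\nu$ if $c=-1$. In the latter case $P\nu=W-wf$. So $\ip{P\nu}{P\nu}\le0$ gives $|W|\le w$, and differentiating $W=P\nu+wf$ gives $\Div W=nw\ge0$.

By the Codazzi equation, $A-h\operatorname{id}$ is divergence free. Hence \eqref{eq:dw} yields
\[
 \Delta w=\Div(hY)+w(|A|^2-h^2)-mh\psi+\Div W .
\]
With the bounded vector field $X=hY/w$, it follows that
\begin{equation}\label{eq:du}
 \Delta u\ge\Div X+|A|^2-|\nabla u|^2-C(1+|\nabla u|).
\end{equation}
For a unit vector $v$, \eqref{eq:dw} also gives
\begin{equation}\label{eq:Av}
 |du(v)|\le|Av|+1\le\sqrt{m/n}\,|A|+C,
\end{equation}
because each eigenvalue of a traceless symmetric $n\times n$ matrix is at most $\sqrt{m/n}$ times its norm in absolute value. Thus $|A|^2\ge(n/m)|\nabla u|^2-C|\nabla u|$, and \eqref{eq:du} becomes \eqref{eq:lap}.

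The Gauss equation gives
\[
 \Ric(v,v)=mc-h\ip{Av}v+|Av|^2\ge\bigl(|Av|-|h|/2\bigr)^2-C .
\]
By \eqref{eq:Av}, $|Av|-|h|/2\ge|du(v)|-C$. Since $\max(t-C,0)^2\ge t^2-2Ct$ for $t\ge0$, we obtain \eqref{eq:ric}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Necessity follows from (a), since $\Phi(w)\ge\Phi(1)>0$.

For sufficiency, let $\Sing$ be compact and suppose that $f$ is not complete. Choose a compact neighborhood $K$ of $\Sing$ outside which the mean curvature is bounded, and take $K'$ and $\epsilon$ as in (b). By (a), some point $p\notin K'$ is the initial point of a divergent path in $M\setminus\Sing$ shorter than $\epsilon$. Apply (c) to the component $M_0$ of $M\setminus\Sing$ containing $p$. Then $R:=R(p)<\epsilon$, so the ball $\{r<R\}$ does not meet $K$.

Let $\gamma\colon[0,R)\to M_0$ be a unit speed geodesic from $p$ which is divergent in $M_0$. It stays outside the neighborhood $K$ of $\Sing$, so it is divergent in $M$. As $r(\gamma(t))\le t$, Proposition \ref{prop:tilt} and \eqref{eq:test} give
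\[
 \int_\gamma\Phi(w)\,ds\le\int_0^R\Phi\bigl(C(R-t)^{-\alpha}\bigr)\,dt<\infty .
\]
Hence $f$ is not $\Phi$-complete.

For the last assertion, consider the Lorentzian catenoid. It is the graph $x_0=\phi(\varrho)$ over $\R^n\setminus\{0\}$, where $\varrho=|x|$ and $\phi'=(1+\varrho^{2m})^{-1/2}$. Here $w=(1+\varrho^{-2m})^{1/2}$, and the graph is maximal because $\varrho^mw\phi'=1$. The radial arclength from the vertex is $t=\int_0^\varrho d\varrho/w<\infty$, so the graph is not complete.

For $\varrho\le1$ we have $w\le2\varrho^{-m}$. Hence $t\ge\varrho^n/(2n)$ and $w\ge\varrho^{-m}\ge(2nt)^{-\alpha}$. Since $ds\ge|dt|$, the failure of \eqref{eq:test} forces $\int\Phi(w)\,ds=\infty$ along every path with $\varrho\to0$. Paths with $\varrho\to\infty$ have infinite length. So the graph is $\Phi$-complete.
\end{proof}

The same example shows that the exponent in Proposition \ref{prop:tilt}, and hence the one in the growth lemma, cannot be lowered.

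\begin{Rem}[CMC-$1$ faces and maxfaces]\label{rem:faces}
At a regular point of a CMC-$1$ face, normalize $F=(F_{jk})$ as in \eqref{eq:normal}. There $F^{-1}df\,(F^*)^{-1}$ is off-diagonal, so $\nu=FF^*$ and $2w=\trace(FF^*)$. Also $ds=|\omega|$ at that point, and therefore
\begin{equation}\label{eq:sharp}
 ds_\#=\bigl(|F_{12}|^2+|F_{22}|^2\bigr)|\omega|\le2w\,ds .
\end{equation}
Thus Theorem B contains Theorem A. It even allows $ds_\#$ to be replaced by $w^\beta ds$ for any $0\le\beta<2$.

The value $\beta=2$ fails in this class too. Restrict the face with $(g,\omega)=(z,dz)$ to $|z|<1$. This is an incomplete immersion on which $ds_\#\ge\epsilon|dz|$ for some $\epsilon>0$. By \eqref{eq:sharp}, $w^2ds$ dominates a multiple of the complete line element $|dz|/(1-|z|^2)$.

For a maxface in $\R^3_1$ with Weierstrass data $(g,\omega)$, one has $w\,ds=(1+|g|^2)|\omega|$. This is the line element defining weak completeness in \cite{UY0}. Hence {\it Theorem A also holds for maxfaces}.
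\end{Rem}

\begin{Rem}[Proper maps and the Bernstein theorem]\label{rem:proper}
Let $v$ be a unit tangent vector. If $c\ge0$, then $|v_0|=|\ip vY|\le w$. If $c=-1$, then
\[
 v_{-1}^2+v_0^2=-\ip{Pv}{Pv}\le\ip vY^2+\ip vW^2\le2w^2 .
\]
So the Euclidean line element of the ambient vector space pulls back to at most $\sqrt5\,w\,ds$. Consequently, {\it a spacelike immersion into $N$ with bounded mean curvature is complete if it is proper, or merely complete for the Euclidean metric}.

Complete maximal hypersurfaces of $\R^{n+1}_1$ are hyperplanes \cite{CY}. So Theorem B also shows that {\it all $\Phi$-complete spacelike maximal immersions into $\R^{n+1}_1$ are hyperplanes if and only if \eqref{eq:test} holds}.
\end{Rem}

\section{Proof of the growth lemma}\label{sec:growth}

As in the gradient estimates of Cheng and Yau, we compare $u$ with a function of $r$ and examine a maximum point of the difference. The additional observation is that $u$ must have grown at least as fast as the comparison function on the way to such a point. By \eqref{eq:ric} this produces positive Ricci curvature, which makes $\Delta r$ negative by the amount required in \eqref{eq:lap}.

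Throughout, $C,C_0,C_1,\dots$ are positive constants depending only on $n$, $\Lambda$ and $R$. Fix $0<R'<R$, and define on $\{r<R'\}$
\[
 \sigma=R'-r,\qquad y=\log\frac{R'}\sigma,\qquad
 \kappa=\frac E{(1+y)^2},\qquad \Psi=u-\alpha y+\frac E{1+y}.
\]
Since $\sigma\le Re^{-y}$, we can choose the constant $E=E(n,\Lambda,R)$ so large that
\begin{equation}\label{eq:E}
 E\ge8n,\qquad \alpha\kappa\ge C_0\sigma,\qquad
 \text{where } C_0:=\Lambda+R(\Lambda+\Lambda^2/4).
\end{equation}
Wherever $r$ is smooth,
\begin{equation}\label{eq:grad}
 \nabla u=\nabla\Psi+\frac{\alpha+\kappa}\sigma\nabla r .
\end{equation}

The function $\Psi$ tends to $-\infty$ as $r\to R'$, so it attains its maximum $\mu$ at a point $q$. It suffices to prove that
\begin{equation}\label{eq:goal}
 y(q)\le C .
\end{equation}
Indeed, $q$ then lies in the compact set $\{r\le(1-e^{-C})R\}$, so $\mu$ is bounded above independently of $R'$. The lemma follows on letting $R'\to R$ in $u\le\alpha y+\mu$. We may therefore assume that $y(q)\ge3$.

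\subsection*{The Laplacian of the distance}
We claim that
\begin{equation}\label{eq:comparison}
 \sigma\Delta r\le-\alpha+2\alpha(\mu-\Psi)
\end{equation}
at each point $x$ with $y(x)\ge2$ outside the cut locus of $p$.

Let $\gamma\colon[0,l]\to\{r<R'\}$ be the unit speed minimizing geodesic from $p$ to $x$. Regard $\sigma,y,\kappa,u,\Psi$ as functions of its parameter $t$, so that $\sigma'=-1$ and $y'=1/\sigma$. The function $\zeta=\sigma^{1/n}y$ vanishes at $t=0$, so the index lemma gives
\begin{equation}\label{eq:index}
 \zeta(l)^2\,\Delta r(x)\le\int_0^l\bigl(m\zeta'^2-\zeta^2\Ric(\gamma',\gamma')\bigr)dt .
\end{equation}
Direct differentiation shows that
\begin{align}
 (\zeta^2/\sigma)'&=\sigma^{2/n-2}\bigl((1-2/n)y^2+2y\bigr)\ge0,\label{eq:mono}\\
 m\zeta'^2-\alpha^2\zeta^2/\sigma^2&=-\alpha(\zeta^2/\sigma)'+m\sigma^{2/n-2}.\label{eq:identity}
\end{align}
For $k\ge0$ we have $u'^2-\Lambda|u'|\ge2ku'-(k+\Lambda/2)^2$. Take $k=\alpha/\sigma$. Then \eqref{eq:ric}, \eqref{eq:grad} and \eqref{eq:E} give
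\[
 \Ric(\gamma',\gamma')\ge\frac{2\alpha}\sigma u'-\frac{\alpha^2}{\sigma^2}-\frac{C_0}\sigma
 \ge\frac{2\alpha}\sigma\Psi'+\frac{\alpha^2+\alpha\kappa}{\sigma^2}.
\]
Inserting this and \eqref{eq:identity} into \eqref{eq:index}, we obtain
\[
 \zeta(l)^2\,\Delta r(x)\le-\alpha\frac{\zeta(l)^2}{\sigma(x)}
 -2\alpha\int_0^l\frac{\zeta^2}\sigma\Psi'\,dt
 +\int_0^{y(x)}\sigma^{2/n-1}\bigl(m-\alpha\kappa y^2\bigr)dy .
\]
Integration by parts, with \eqref{eq:mono} and $\Psi\le\mu$, yields
\[
 -\int_0^l\frac{\zeta^2}\sigma\Psi'\,dt
 =\frac{\zeta(l)^2}{\sigma(x)}\bigl(\mu-\Psi(x)\bigr)
  -\int_0^l\Bigl(\frac{\zeta^2}\sigma\Bigr)'(\mu-\Psi)\,dt
 \le\frac{\zeta(l)^2}{\sigma(x)}\bigl(\mu-\Psi(x)\bigr).
\]
In the integral with respect to $y$, the weight $\sigma^{2/n-1}$ is non-decreasing in $y$. The factor $m-\alpha\kappa y^2$ is at most $m$ for $y\le1$, and at most $m-\alpha E/4\le-m$ for $y\ge1$. As $y(x)\ge2$, that integral is non-positive. This proves \eqref{eq:comparison}.

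\subsection*{A differential inequality near the maximum}
By \eqref{eq:lap} and \eqref{eq:grad},
\[
 \Delta u\ge\Div X+\frac{(\alpha+\kappa)^2}{m\sigma^2}-\frac C\sigma\bigl(1+|\nabla\Psi|\bigr).
\]
Since $\kappa$ decreases with $r$, \eqref{eq:grad} and \eqref{eq:comparison} give
\[
 \Delta u-\Delta\Psi\le\frac{\alpha+\kappa}{\sigma^2}(1+\sigma\Delta r)
 \le\frac{\alpha+\kappa}{\sigma^2}\Bigl(\frac1n+2\alpha(\mu-\Psi)\Bigr).
\]
Moreover $(\alpha+\kappa)^2/m-(\alpha+\kappa)/n=(\alpha+\kappa)\kappa/m\ge\kappa/n$. Hence, on $\{y\ge2\}$ and off the cut locus,
\begin{equation}\label{eq:Psi}
 \Delta\Psi\ge\Div X+\frac{\kappa/n-C(\mu-\Psi)}{\sigma^2}
 -\frac C\sigma\bigl(1+|\nabla\Psi|\bigr).
\end{equation}

Let $d$ be the distance from $q$, and put $\rho=\sigma(q)/10$ and $B=\{d<\rho\}$. The ball $\{d\le10\rho\}\subset\{r\le R'\}$ is compact, and $\Ric\ge-\Lambda-\Lambda^2/4$ on it by \eqref{eq:ric}. In particular $\Delta(d^2)\le C$ on $B$ by Laplacian comparison. On $B$ we also have $9\rho\le\sigma\le11\rho$ and $|y-y(q)|<1$, so that $y\ge2$ and $\kappa\ge\kappa(q)/2$.

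For $\delta>0$ define on $B$
\[
 Z=\Psi-\mu+\delta\bigl(1-d^2/\rho^2\bigr).
\]
Then $Z\le\delta=Z(q)$, and $\{Z\ge k\}$ is compact for $k>0$. On $\{Z>0\}$ we have $\mu-\Psi<\delta$ and $|\nabla\Psi|\le|\nabla Z|+2\delta/\rho$. We use these bounds in \eqref{eq:Psi}, together with $C|\nabla Z|/\rho\le C^2\delta/(2\rho^2)+|\nabla Z|^2/(2\delta)$. The result is
\[
 \Delta Z\ge\Div X+\frac1{\rho^2}\Bigl(\frac{\kappa(q)}{242\,n}-C_1\delta-C_1\rho\Bigr)
 -\frac{|\nabla Z|^2}{2\delta}\qquad\text{on }\{Z>0\},
\]
where $C_1$ does not depend on $\delta$. Now choose
\[
 \delta=\frac{\kappa(q)}{242\,n\,(2C_1+1)}.
\]
We shall show that
\begin{equation}\label{eq:delta}
 \delta\le C\rho .
\end{equation}
This gives $(1+y(q))^{-2}\le Ce^{-y(q)}$, and hence \eqref{eq:goal}.

To prove \eqref{eq:delta} we may assume $\delta\ge\rho$. Then
\begin{equation}\label{eq:Z}
 \Delta Z\ge\Div X+\frac\delta{\rho^2}-\frac{|\nabla Z|^2}{2\delta}
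 \qquad\text{on }\{Z>0\}.
\end{equation}
So far this is a pointwise inequality off the cut loci of $p$ and $q$, which are null sets. It also holds in the sense of distributions. Indeed, $r$ and $d^2$ are locally semiconcave on $B$ and enter $Z$ through smooth decreasing functions. Thus $Z$ is locally semiconvex, and the singular part of the measure $\Delta Z$ is non-negative.

\subsection*{Removing the divergence term}
We finish with Stampacchia's truncation argument \cite{St}. Normalize the volume measure so that $B$ has mass one. For $0<k<\delta$, put $Z_k=\max(Z-k,0)$, and let $V(k)\le1$ be the measure of $\{Z>k\}$. Testing \eqref{eq:Z} with $Z_k$ and using $Z_k\le\delta$, we get
\begin{equation}\label{eq:energy}
 \frac12\int|\nabla Z_k|^2+\frac1{\rho^2}\int Z_k^2
 \le\int\ip X{\nabla Z_k}
 \le\frac14\int|\nabla Z_k|^2+\Lambda^2V(k).
\end{equation}

Let $j=\max(n,3)$. Under the above lower Ricci bound, and since $\rho\le R$, the Sobolev inequality of Saloff-Coste \cite[Theorem 3.1]{SC} states that
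\[
 \Bigl(\int|\phi|^{2j/(j-2)}\Bigr)^{(j-2)/j}
 \le C\int\bigl(\rho^2|\nabla\phi|^2+\phi^2\bigr)
\]
for Lipschitz functions $\phi$ with compact support in $B$. This inequality is local: it follows from volume doubling and the Poincar\'e inequality for balls inside $\{d\le10\rho\}$, so completeness of the manifold is not needed.

Combining it with \eqref{eq:energy} and H\"older's inequality, we have
\[
 I(k):=\int Z_k\le\|Z_k\|_{2j/(j-2)}\,V(k)^{1/2+1/j}
 \le C_2\,\rho\,V(k)^{1+1/j}.
\]
The function $I$ is Lipschitz and positive on $(0,\delta)$, and $I'=-V$ almost everywhere. Therefore $\eta=\bigl(I/(C_2\rho)\bigr)^{1/(j+1)}$ takes values in $(0,1]$ and satisfies
\[
 \eta'\le-\frac1{(j+1)C_2\rho}\qquad\text{almost everywhere on }(0,\delta).
\]
Integration gives $\delta\le(j+1)C_2\rho$. This is \eqref{eq:delta}, and the growth lemma is proved.\qed

\begin{Rem}[Constant mean curvature]
If $h$ is constant in Proposition \ref{prop:tilt}, then $|\Div(hY)|=|h(wh+n\psi)|\le Cw$, so one may take $X=0$. The first inequality in \eqref{eq:energy} would then force $Z_k\equiv0$, contradicting $Z(q)=\delta$. Hence $\delta<\rho$, and the Sobolev inequality is not needed in this case.
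\end{Rem}

\end{document}
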